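\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pico}{\pi_{\mathrm{co}}}
\newcommand{\Cm}{C_\ell^{(k)-}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}

\begin{document}

\title{Tight cycles minus an edge with vanishing codegree Tur\'an density:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(\Cm\) be obtained by deleting one edge from the \(k\)-uniform tight cycle
of length \(\ell \geq k+2\). Sarkies showed that its codegree Tur\'an density is
zero exactly when \(\ell \equiv 0, \pm 1 \pmod{k}\).

We give a short proof of this theorem. One random \(k\)-graph, which does not
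depend on \(\ell\), and one double count exclude all the other residues at once.
For \(\ell \equiv 0, \pm 1 \pmod{k}\), we write down a copy of \(\Cm\) inside two
overlapping complete \(k\)-partite \(k\)-graphs.
\end{abstract}

\section{Introduction}

A \(k\)-graph \(G\) consists of a vertex set \(V(G)\) and a family \(E(G)\) of
\(k\)-element subsets of \(V(G)\), its edges. For a set \(T\) of \(k-1\)
vertices, let \(d_G(T)\) count the edges that contain \(T\). The least of these
numbers is the minimum codegree \(\delta_{k-1}(G)\). Writing
\(\mathrm{ex}_{\mathrm{co}}(n,F)\) for the maximum of \(\delta_{k-1}(G)\) over
\(F\)-free \(k\)-graphs \(G\) on \(n\) vertices, the codegree Tur\'an density of
a \(k\)-graph \(F\) is
\[
    \pico(F) = \lim_{n\to\infty} \frac{\mathrm{ex}_{\mathrm{co}}(n,F)}{n}.
\]
Both the definition and the existence of the limit are due to Mubayi and
Zhao~\cite{MZ}. We study this quantity for the following hypergraphs.

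\begin{definition}\label{def:cycle}
Let \(\ell > k\), take distinct vertices \(v_1,\ldots,v_\ell\), and put
\(e_j = \{v_j,\ldots,v_{j+k-1}\}\), reading subscripts modulo \(\ell\). On these
vertices, the \textit{tight cycle} \(C_\ell^{(k)}\) has edges
\(e_1,\ldots,e_\ell\), and \(\Cm\) has edges \(e_1,\ldots,e_{\ell-1}\).
\end{definition}

Piga, Sales and Sch\"ulke~\cite{PSS} showed that \(\pico(C_\ell^{(3)-})\)
vanishes for every \(\ell \geq 5\). Sarkies~\cite{Sarkies} then decided when the
density vanishes in every uniformity.

\begin{theorem}[Sarkies]\label{thm:main}
For integers \(k \geq 3\) and \(\ell \geq k+2\), we have
\[
    \pico(\Cm) = 0 \quad\Longleftrightarrow\quad \ell \equiv 0, \pm 1 \pmod{k}.
\]
\end{theorem}

Several more general results have appeared since. Ma and Rong~\cite{MR} found
the value of \(\pico(\Cm)\) for a further set of lengths of positive density.
Using a construction indexed by labelled trees, Yang, Fang and Chen~\cite{YFC}
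proved that every \(k\)-graph \(F\) with \(\pico(F)=0\) is layered; the case
\(k=3\) was also settled by King, Piga, Sales and Sch\"ulke~\cite{KPSS}. Lin and
Zhou~\cite{LZ} characterised all \(F\) with \(\pico(F)=0\), by developing the
tree construction and applying the density Hales--Jewett theorem. They, and
independently Ding, Han, Jiang, Lamaison and Liu~\cite{DHJLL}, deduced from
general embedding theorems an extension of Theorem~\ref{thm:main} in which
several consecutive edges are deleted.

Here we prove Theorem~\ref{thm:main} directly from three classical results. The
main saving is in the necessity of the congruence. The proof in~\cite{Sarkies}
splits into cases according to \(\gcd(k,\ell)\). In the coprime case it deletes
edges from a modular construction, adds new ones subject to five conditions, and
follows a tight path through the resulting edge types. Our proof has no such
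cases. We colour the \((k-1)\)-sets at random, in a way that forces every copy
of \(\Cm\) to have a set of vertices meeting each of its edges exactly once.
Counting incidences with this set gives the congruence. The resulting lower
bound \(k^{-k}/2\) is smaller than the one that the construction
in~\cite{Sarkies} yields, but the theorem asserts only positivity.

That such a set of vertices must exist when the density vanishes is not new. It
is part of \cite[Theorem~1.9]{DHJLL}, and it also follows from~\cite{YFC}. We use
neither result, and we have not compared our construction with the proof of the
former. Defining a hypergraph from a random colouring of smaller sets is a
standard device, used for instance by R\"odl~\cite{Rodl} and in~\cite{LZ}.
Recording tight components by colours on \((k-1)\)-sets is also familiar; see
for example~\cite{DHLNZ}.

For sufficiency, we find one configuration that contains all the required
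cycles. Given disjoint sets \(P_1,\ldots,P_k\), let \(K(P_1,\ldots,P_k)\) be the
complete \(k\)-partite \(k\)-graph with these parts.

\begin{lemma}\label{lem:overlap}
Let \(k \geq 3\), \(\ell \geq 1\) and \(\varepsilon > 0\), and let \(n\) be
sufficiently large. Every \(n\)-vertex \(k\)-graph \(G\) with
\(\delta_{k-1}(G) \geq \varepsilon n\) has subgraphs
\begin{align*}
    K_X &= K(B_0 \cup A_1,\; B_1 \cup A_2,\; \ldots,\; B_{k-2} \cup A_{k-1},\; X),\\
    K_Y &= K(A_1 \cup B_1,\; A_2 \cup B_2,\; \ldots,\; A_{k-1} \cup B_{k-1},\; Y),
\end{align*}
where each of the sets \(A_j\), \(B_j\), \(X\) and \(Y\) has size \(\ell\).
\end{lemma}

This half of the proof streamlines that of Sarkies, who built on an idea of
Ding, Lamaison, Liu, Wang and Yang~\cite{DLLWY}. Both the combination of the
theorems of Ramsey and Erd\H{o}s and the interleaving of the \(A_j\) with the
\(B_j\) come from~\cite{Sarkies}. Passing through Lemma~\ref{lem:overlap} removes
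the need for ordered link graphs, supersaturation and an induction on \(\ell\).

After listing our tools, we prove Lemma~\ref{lem:overlap} in
Section~\ref{sec:overlap}, and the two directions of Theorem~\ref{thm:main} in
Section~\ref{sec:main}.

\subsection{Notation and Three Classical Results}

For subsets \(P, Q\) of an ordered set, \(P < Q\) means that every element of
\(P\) precedes every element of \(Q\). We shall use the following facts.

\begin{lemma}[Ramsey~\cite{Ramsey}]\label{lem:ramsey}
For all positive integers \(r, a, b\) there is an integer \(R\) such that,
whenever the \(r\)-subsets of an \(R\)-set are coloured red and blue, some
\(a\)-set has only red \(r\)-subsets or some \(b\)-set has only blue
\(r\)-subsets.
\end{lemma}

\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{lem:erdos}
For all positive integers \(k, t\) and all \(\delta > 0\) there is an integer
\(s\) such that, if \(|I_1| = \cdots = |I_k| = s\), then every subgraph of
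\(K(I_1,\ldots,I_k)\) with at least \(\delta s^k\) edges contains
\(K(P_1,\ldots,P_k)\) for some \(t\)-sets \(P_j \subset I_j\).
\end{lemma}

\begin{lemma}[Chernoff bound, {\cite[Theorem~2.1]{JLR}}]\label{lem:chernoff}
Given \(N\) independent events, each of probability at least \(p\), the
probability that fewer than \(pN/2\) of them occur is at most \(e^{-pN/8}\).
\end{lemma}

\section{A Configuration Forced by Linear Codegree}\label{sec:overlap}

The first \(k-1\) parts of \(K_X\) and \(K_Y\) will come from a single ordered
set, by discarding either its last or its first \(\ell\) elements.

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Take \(s\) from Lemma~\ref{lem:erdos} with \(t = 2\ell\) and
\(\delta = \varepsilon/2\). Take \(R\) from Lemma~\ref{lem:ramsey} with
\(r = (2k-2)\ell\), \(a = (2k-1)\ell\) and \(b = (k-1)s\). Fix a set \(U\) of
\(R\) vertices of \(G\), and order it. Each \(r\)-subset of \(U\) splits uniquely
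into blocks \(P_1 < \cdots < P_{k-1}\) of size \(2\ell\). Colour it red if \(G\)
contains \(K(P_1,\ldots,P_{k-1},Z)\) for some \(\ell\)-set \(Z\), and blue
otherwise.

Every \(b\)-subset of \(U\) has a red subset. To see this, split it into blocks
\(I_1 < \cdots < I_{k-1}\) of size \(s\). Any choice of one vertex from each
block forms an edge with at least \(\varepsilon n - R \geq \varepsilon n/2\)
vertices outside \(U\). Averaging over the \(s\)-subsets \(I_k\) of
\(V(G) \setminus U\), we find one for which \(G\) contains at least
\(\varepsilon s^k/2\) edges of \(K(I_1,\ldots,I_k)\). Lemma~\ref{lem:erdos} gives
\(2\ell\)-sets \(P_j \subset I_j\) with \(K(P_1,\ldots,P_k) \subset G\), and so
\(P_1 \cup \cdots \cup P_{k-1}\) is red.

By the choice of \(R\), some \(a\)-set \(Q \subset U\) therefore has only red
\(r\)-subsets. Split \(Q\) into blocks
\[
    B_0 < A_1 < B_1 < \cdots < A_{k-1} < B_{k-1}
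\]
of size \(\ell\). The red set \(Q \setminus B_{k-1}\) gives \(K_X\), and the red
set \(Q \setminus B_0\) gives \(K_Y\).
\end{proof}

\section{The Codegree Density of
\texorpdfstring{\(\Cm\)}{a Tight Cycle minus an Edge}}\label{sec:main}

\subsection{\texorpdfstring{\(\ell \equiv 0, \pm 1 \pmod{k}\)}{Sufficiency}}

The edges of \(\Cm\) are the sets of \(k\) consecutive terms of the sequence
\begin{equation}\label{eq:sequence}
    v_1, \ldots, v_\ell,\, v_1, \ldots, v_{k-2}.
\end{equation}
We obtain such a sequence by joining a tight path in \(K_X\) to one in \(K_Y\).

\begin{proof}[Proof of Theorem~\ref{thm:main} (\(\impliedby\))]
By Lemma~\ref{lem:overlap}, it is enough to find \(\Cm\) in \(K_X \cup K_Y\). If
\(k \mid \ell\), then going \(\ell/k\) times round the parts of \(K_X\) gives the
whole of \(C_\ell^{(k)}\).

Otherwise \(\ell = qk \pm 1\), where \(q \geq 2\) because \(\ell \geq k+2\).
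Treat the names of the sets as letters, abbreviate \(\bA = A_1 \cdots A_{k-1}\)
and \(\bB = B_1 \cdots B_{k-2}\), and consider the word
\[
    \begin{array}{ll}
        \bB\, X\, (\bA\, Y)^{q-1}\, \bB & \quad\text{if } \ell = qk-1,\\[4pt]
        \bB\, B_{k-1}\, (Y \bA)^{q-1}\, X\, B_0\, \bB & \quad\text{if } \ell = qk+1,
    \end{array}
\]
where an exponent denotes repetition. In the first word, the prefix
\(\bB X \bA\) visits the parts of \(K_X\) in cyclic order, and the suffix
\((\bA Y)^{q-1}\bB\) visits those of \(K_Y\) in cyclic order. In the second, the
same holds for the prefix \(\bB B_{k-1}(Y\bA)^{q-1}\) in \(K_Y\) and the suffix
\(\bA X B_0 \bB\) in \(K_X\). In both words the prefix and suffix overlap in the
\(k-1\) letters of \(\bA\), so any \(k\) consecutive letters lie within one of
them.

The word has \(\ell+k-2\) letters, and its last \(k-2\) letters repeat its first
\(k-2\). Since each letter names a set of size \(\ell\), we may greedily choose
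distinct vertices \(v_1,\ldots,v_\ell\) from the sets named by the first \(\ell\)
letters. Any \(k\) consecutive terms of~\eqref{eq:sequence} then form an edge of
\(K_X\) or of \(K_Y\).
\end{proof}

\subsection{\texorpdfstring{\(\ell \not\equiv 0, \pm 1 \pmod{k}\)}{Necessity}}

We construct a \(k\)-graph of linear minimum codegree that avoids \(\Cm\) for all
these lengths simultaneously.

\begin{proof}[Proof of Theorem~\ref{thm:main} (\(\implies\))]
Take disjoint sets \(V_1,\ldots,V_k\) of size \(N\). Independently for each
\((k-1)\)-subset \(T\) of their union, choose a colour uniformly at random from
\[
    \{\, i : |T \cap V_i| \leq 1 \,\}.
\]
This set is nonempty, as \(T\) misses one of the \(k\) classes. Define a
\(k\)-graph \(G\) on \(V_1 \cup \cdots \cup V_k\) by declaring a \(k\)-set \(e\)
to be an edge, of colour \(i\), if
\begin{center}
    \(|e \cap V_i| = 1\) and every \((k-1)\)-subset of \(e\) has colour \(i\).
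\end{center}

\begin{claim}\label{claim:codegree}
Let \(p = k^{-(k-1)}\). With probability tending to \(1\) as \(N \to \infty\), we
have \(\delta_{k-1}(G) \geq pN/2\).
\end{claim}

\begin{proof}[Proof of claim]
\renewcommand{\qedsymbol}{\ensuremath{\blacksquare}}
Fix a \((k-1)\)-set \(T\) and condition on its colour \(i\). There are \(N\)
vertices \(v \notin T\) with \(|(T \cup \{v\}) \cap V_i| = 1\): take those of
\(V_i\) if \(T\) misses \(V_i\), and those of any class missed by \(T\)
otherwise. For each such \(v\), the colour \(i\) is available to all of the
\(k-1\) sets \((T \setminus \{u\}) \cup \{v\}\) with \(u \in T\). With
probability at least \(p\) they all receive it, and then \(T \cup \{v\}\) is an
edge. Different vertices \(v\) involve disjoint families of sets, so these \(N\)
events are independent. By Lemma~\ref{lem:chernoff}, \(d_G(T) < pN/2\) with
probability at most \(e^{-pN/8}\). There are at most \((kN)^{k-1}\) choices of
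\(T\), so the union bound completes the proof.
\end{proof}

Suppose that \(G\) contains a copy of \(\Cm\), labelled as in
Definition~\ref{def:cycle}. Consecutive edges share a \((k-1)\)-set, so
\(e_1,\ldots,e_{\ell-1}\) all have the same colour \(i\). Hence each of them has
exactly one vertex in \(V_i\). The remaining set \(e_\ell\) has only one vertex
outside \(e_1\), so \(|e_\ell \cap V_i| \in \{0,1,2\}\). Every vertex of the
cycle lies in exactly \(k\) of the sets \(e_1,\ldots,e_\ell\), and therefore
\[
    k\,\bigl|\{v_1,\ldots,v_\ell\} \cap V_i\bigr|
    = \sum_{j=1}^{\ell} |e_j \cap V_i|
    = \ell - 1 + |e_\ell \cap V_i| \in \{\ell-1,\, \ell,\, \ell+1\}.
\]
Thus \(\ell \equiv 0, \pm 1 \pmod{k}\). For every other \(\ell\), the \(k\)-graph
\(G\) is \(\Cm\)-free. It has \(kN\) vertices, so Claim~\ref{claim:codegree}
gives \(\pico(\Cm) \geq p/(2k) = k^{-k}/2 > 0\).
\end{proof}

\end{document}
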